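\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\ud}{\underline d}
\newcommand{\bh}{\mathbf h}
\newcommand{\bw}{\mathbf w}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

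\title[Counting components of nested Hilbert schemes]{The number of components of nested Hilbert schemes of points on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to logarithmic factors in the exponent, how many irreducible components an $r$-nested Hilbert scheme of points on the plane can have. For $r\leqslant2$ there is only one. For every fixed $r\geqslant 3$ we show that the maximum for nestings of length $d$ is $\exp(d^{1+o(1)})$, and that almost all length vectors have this growth rate. The number of components stays bounded if and only if the third largest gap between consecutive lengths does. Moreover, a single 3-nested Hilbert scheme can have $\exp(cd^{1/12})$ elementary components. The main tool is a bound for the dimension of a component in terms of a Jordan type.
\end{abstract}

\maketitle
\tableofcontents

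\section{Introduction}

Given a non-decreasing sequence $\ud=(d_1,\ldots,d_r)$, the nested Hilbert scheme $\Hilb^{\ud}\BA^2$ parametrises the chains
\[
Z^{(1)}\subset\cdots\subset Z^{(r)}\subset\BA^2
\]
of finite subschemes of the complex plane in which $Z^{(i)}$ has length $d_i$. The chains of reduced schemes are dense in one irreducible component, called \emph{smoothable}, of dimension $2d_r$. This paper is about the total number
\[
N(\ud)=\#\{\text{irreducible components of }\Hilb^{\ud}\BA^2\}.
\]

\subsection{Components of nested Hilbert schemes on surfaces}
One has $N(\ud)=1$ for $r=1$ by Fogarty \cite{Fog}, and for $r=2$ by Gangopadhyay, Rasul and Sebastian \cite{GRS}. Reducible examples were found by Ryan and Taylor for $r=23$ \cite{RT}, and by Ramkumar and Sammartano for $r=5$ \cite{RS}. Our starting point is \cite[Theorem A]{2step}, where F.~Giovenzana, L.~Giovenzana, Graffeo and Lella use 2-step ideals to produce, for each $r=4,\ldots,8$, a vector $\ud$ with $N(\ud)\geqslant2$. They deduce that $\Hilb^{1,\ud}\BA^2$ has a generically non-reduced component. The case $r=3$ is left open in \cite{2step,GL}. On the side of commuting matrices, Boos and Bulois \cite{BoBu} found components of excess dimension for maximal parabolic subalgebras, and asked whether such results can be carried over to nested Hilbert schemes.

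These reducibility results exhibit one locus too large to lie in the smoothable component, and so they give one further component. Our aim is to count all of them. Put $d_0=0$, and call $g_i=d_i-d_{i-1}$, for $i=1,\ldots,r$, the \emph{gaps} of $\ud$.

\begin{thm}[Theorems \ref{thm:lower} and \ref{thm:upper}, Corollary \ref{cor:nonred}]\label{thm:A}
Fix $r\geqslant3$. There are constants $c,C>0$ such that, for every $\ud\in\BZ^r$ whose third largest gap $g$ is sufficiently large,
\[
c\,\frac{g}{(\log g)^{11}}\ \leqslant\ \log N(\ud)\ \leqslant\ C\min\left\{d_r\log d_r,\ g^6\log g\right\}.
\]
In particular, if $d_r\to\infty$ and $g\geqslant d_r^{1-o(1)}$, then
\[
N(\ud)=\exp\left(d_r^{\,1+o(1)}\right).
\]
Moreover, for $r=3$ the scheme $\Hilb^{1,\ud}\BA^2$ has at least $N(\ud)-1$ generically non-reduced components.
\end{thm}

For instance, $\Hilb^{(d,2d,3d)}\BA^2$ has $\exp(d^{1+o(1)})$ components. Thus three steps already give the largest growth exponent possible for any fixed number of steps. The condition on $g$ is mild, since the proportion of the vectors with $d_r=d$ that satisfy $g\geqslant d/\log d$ tends to $1$. No condition is needed for the following consequence: for fixed $r$, the function $N$ is bounded on a set of vectors if and only if $g$ is.

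The lower bound comes from a large supply of \emph{elementary} components, that is, components whose nestings are supported at one point. In \cite{2step} twelve elementary components of $\Hilb^{34}\BA^6$ are found, and it is suggested that a Hilbert scheme of points may have arbitrarily many. In the nested setting this happens on a surface, at a superpolynomial rate.

\begin{thm}[Theorem \ref{thm:elementary}]\label{thm:B}
There is a constant $c>0$ such that, for every sufficiently large $d$, some $\Hilb^{(d_1,d_2,d_3)}\BA^2$ with $d_3\leqslant d$ has at least $\exp(cd^{1/12})$ elementary components.
\end{thm}

These statements are asymptotic. They do not recover the small explicit vectors of \cite{2step}, and we do not know whether the logarithmic factors in Theorem \ref{thm:A} can be removed.

\subsection{The Jordan type of a component}
We distinguish components by the Jordan type of multiplication by $x$ on $I^{(2)}/I^{(3)}$, where $I^{(1)}\supset I^{(2)}\supset I^{(3)}$ are the ideals of a general point. From this Jordan type we extract a partition $\bw(V)$ of $d_3-d_2$ and an integer $\delta(V)\geqslant0$, see Definition \ref{def:weyr}. They control the dimension of the component $V$.

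\begin{thm}[Theorem \ref{thm:dim}]\label{thm:C}
Every irreducible component $V\subset\Hilb^{(d_1,d_2,d_3)}\BA^2$ satisfies
\[
\dim V\leqslant d_2+d_3+\tfrac32(d_3-d_2)+\tfrac12\|\bw(V)\|^2-\delta(V).
\]
\end{thm}

For any nilpotent Jordan type with blocks of odd size, we then construct a monomial nesting of that type and bound the local dimension there from below. The lower bound has the same quadratic term as the upper bound. Since $\|\bw\|$ can only decrease under deformation, a component of maximal dimension through this point must have almost the same Jordan type. Distant Jordan types therefore give distinct components. The term $\delta(V)$ prevents these components from splitting into many large pieces. This is a refinement of Iarrobino's dimension count \cite{Iar72}, on which \cite{RS,2step} also rely.

\subsection{Organisation of the content}
Section \ref{sec:prelim} collects facts about elementary components, commuting matrices and Jordan types. In Section \ref{sec:dim} we prove Theorem \ref{thm:C}. In Section \ref{sec:elementary} we construct the monomial nestings and prove Theorem \ref{thm:B}. Section \ref{sec:count} contains the proof of Theorem \ref{thm:A} and some questions. No computer calculation is used.

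\section{Preliminary material}\label{sec:prelim}

\begin{notation}
Let $R=\BC[x,y]$, with its standard grading, and let $\Fm=(x,y)$. A point of $\Hilb^{\ud}\BA^2$ is a \emph{nesting} $\underline I=(I^{(1)}\supset\cdots\supset I^{(r)})$ of ideals, and we put $I^{(0)}=R$. Gaps equal to zero are allowed. A nesting is \emph{fat} if $R/I^{(r)}$ is local. We write $\|\cdot\|$ for the Euclidean norm of a finitely supported sequence.

We denote by $\mathscr C_n$ the variety of pairs of commuting $n\times n$ matrices, and regard its points as $R$-module structures on $\BC^n$. It is irreducible of dimension $n^2+n$, see \cite{Ger}.
\end{notation}

\subsection{Elementary components}
We call an elementary component \emph{trivial} if $d_r=1$. There are $r$ trivial components, one for each position of the only non-zero gap. By \cite{Fog,GRS}, a non-trivial elementary component has at least three non-zero gaps. The next lemma goes back to Iarrobino \cite{Iar73}, as does its use for counting components.

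\begin{lemma}\label{lem:factors}
The components $V$ of $\Hilb^{\ud}\BA^2$ are in bijection with the multisets $\{V_1,\ldots,V_n\}$ of elementary components whose length vectors add up to $\ud$. A general point of $V$ is the disjoint union of general points of the $V_q$.
\end{lemma}
\begin{proof}
On the open subset of $\prod_q\Hilb^{\ud_q}\BA^2$ where the supports are disjoint, the union map to $\Hilb^{\sum\ud_q}\BA^2$ is \'etale. Components are stable under translation, so every product of elementary components meets this open subset, and its image is dense in a component $V$. The $V_q$ are recovered as the only components through the local pieces of a general point of $V$.

Conversely, choose a point of a component $V$ which lies on no other component and whose support has the largest cardinality occurring on $V$. Choose a component $V_q$ through each of its local pieces. The image of $\prod V_q$ is dense in $V$, and each $V_q$ is elementary by maximality of the support.
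\end{proof}

We call $V_1,\ldots,V_n$ the \emph{factors} of $V$.

\subsection{Lower bounds for the dimension}
We use the description of nestings by commuting matrices, see \cite{BE}. Part (i) below is the analogue of a known bound for parabolic commuting varieties \cite{GG}. Part (ii) plays the role of the estimates for 2-step Hilbert strata in \cite{2step}, and it allows arbitrary Hilbert functions.

\begin{lemma}\label{lem:lower}
\begin{enumerate}[\rm(i)]
\item Every component of $\Hilb^{\ud}\BA^2$ has dimension at least $2d_r$.
\item Let $\underline I$ be a nesting of homogeneous ideals, and let $\bh^{(i)}$ be the Hilbert function of $R/I^{(i)}$. Then $[\underline I]$ lies on a component of dimension at least $d_r+T_1+\cdots+T_r$, where
\[
T_i=\sum_{s\in\BZ}\left(\bh^{(i)}(s-1)-\bh^{(i)}(s)\right)\left(\bh^{(i)}(s)-\bh^{(i-1)}(s)\right).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a vector space $M$ of dimension $d_r$ and a flag of subspaces $M^{(i)}$ of codimension $d_i$. Let $P$ be the stabiliser of the flag, with Lie algebra $\Fp$ and nilradical $\mathfrak n\subset\Fp$. Let $U$ be the scheme of triples $(X,Y,v)\in\Fp^2\times M$ such that $[X,Y]=0$ and $v$ is cyclic. The ideals $\{f\mid f(X,Y)v\in M^{(i)}\}$ define a principal $P$-bundle $U\to\Hilb^{\ud}\BA^2$.

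(i) The scheme $U$ is cut out by $\dim\mathfrak n$ equations in an open subset of the irreducible variety $\prod_i\mathscr C_{g_i}\times\mathfrak n^2\times M$. Hence its components have dimension at least $\dim P+2d_r$.

(ii) Take $M=R/I^{(r)}$ and $M^{(i)}=I^{(i)}/I^{(r)}$, so that $M$ and $\Fp$ are graded. Let $U^+\subset U$ be the locus where $X,Y\in\Fp_{\geqslant1}$ and $\Fm^sv=M_{\geqslant s}$ for every $s$. It contains $(x,y,1)$, and it is open in the subscheme of $\Fp_{\geqslant1}^2\times M$ given by the vanishing of $[X,Y]\in\Fp_{\geqslant2}$. Two points of $U^+$ defining the same nesting differ by an element of $P$ preserving all the $M_{\geqslant s}$. So the fibres of $U^+\to\Hilb^{\ud}\BA^2$ have dimension at most $\dim\Fp_{\geqslant0}$. The image of a component of $U^+$ through $(x,y,1)$ has therefore dimension at least
\[
d_r+2\dim\Fp_{\geqslant1}-\dim\Fp_{\geqslant2}-\dim\Fp_{\geqslant0}=d_r+\dim\Fp_1-\dim\Fp_0.
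\]
Finally, $\dim\Fp_j=\sum_i\sum_s\bh^{(i)}(s-j)\left(\bh^{(i)}(s)-\bh^{(i-1)}(s)\right)$.
\end{proof}

\subsection{The Weyr partition}
By the \emph{Jordan type} of an endomorphism we mean the sizes of its Jordan blocks, grouped by eigenvalue, with the eigenvalues themselves forgotten.

\begin{definition}\label{def:weyr}
Let $X$ be an endomorphism of $\BC^a$. Let $w_{\lambda,i}$ be the number of its Jordan blocks with eigenvalue $\lambda$ and size at least $i$. The \emph{Weyr partition} $\bw(X)$ is the partition of $a$ obtained by listing all the $w_{\lambda,i}$, for $\lambda\in\BC$ and $i\geqslant1$, in non-increasing order. We also put
\[
\delta(X)=\sum_{\lambda}\sum_{i\geqslant1}(w_{\lambda,i}-w_{\lambda,i+1})^2.
\]
If $V$ is a component of a 3-nested Hilbert scheme, the Jordan type of $x$ on $I^{(2)}/I^{(3)}$ is constant on a dense open subset of $V$. We denote its invariants by $\bw(V)$ and $\delta(V)$.
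\end{definition}

\begin{lemma}\label{lem:semicont}
Suppose that a nilpotent matrix $X$, with Weyr partition $\bw$, is the limit of a sequence of matrices $X_n$, all with Weyr partition $\bw'$. Then
\[
\|\bw\|^2-\|\bw'\|^2\geqslant\|\bw-\bw'\|^2.
\]
\end{lemma}
\begin{proof}
Let $S_j$ and $S'_j$ be the sums of the first $j$ parts of $\bw$ and $\bw'$. There is a monic polynomial $f_n$ of degree $j$, whose roots are eigenvalues of $X_n$, such that $\dim\ker f_n(X_n)=S'_j$. Since $f_n(X_n)$ tends to $X^j$, we get $S'_j\leqslant\dim\ker X^j=S_j$. Summation by parts gives
\[
\|\bw\|^2-\|\bw'\|^2-\|\bw-\bw'\|^2=2\sum_jw'_j(w_j-w'_j)=2\sum_j(w'_j-w'_{j+1})(S_j-S'_j)\geqslant0.\qedhere
\]
\end{proof}

\section{The dimension of a component}\label{sec:dim}
In this section we prove Theorem \ref{thm:C}. We rebuild a 3-nesting in three stages: first the module $I^{(2)}/I^{(3)}$, then its extension $I^{(1)}/I^{(3)}$, and finally the ideal $I^{(1)}$. We bound the number of parameters at each stage.

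\subsection{Pencils of commuting matrices}
The first bound uses invariance under linear changes of the pair $(X,Y)$. This is a standard device for commuting varieties, see \cite{Pre,GR}.

\begin{lemma}\label{lem:pencil}
Let $W\subset\mathscr C_a$ be closed, irreducible and stable under $(X,Y)\mapsto(X+tY,Y)$ for all $t\in\BC$. Then, for general $(X,Y)\in W$,
\[
\dim W\leqslant a^2+2a-\delta(X).
\]
\end{lemma}
\begin{proof}
Let $W^\circ\subset W$ be a dense open subset on which the Jordan type of $X$ is constant. Let $\nu\leqslant a$ be the number of eigenvalues and $z$ the dimension of the centraliser for this type. The matrices of this type form a set of dimension $a^2-z+\nu$. It is enough to show that the fibres of $W^\circ$ over this set have dimension at most $z+\nu-\delta(X)$.

Let $(X,Y)\in W^\circ$. For small $t$, the matrix $X+tY$ has the same Jordan type as $X$. It preserves each generalised eigenspace $A_\lambda$ of $X$, and its spectra on distinct $A_\lambda$ are disjoint. So it has a single eigenvalue on each $A_\lambda$, and the same holds for $Y$.

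Let $X_\lambda$ and $Y_\lambda$ be the nilpotent parts of $X$ and $Y$ on $A_\lambda$. For each $i$ and small $t$, the sum $\sum_\lambda\rk(X_\lambda+tY_\lambda)^i$ does not depend on $t$, and each summand is at least its value at $t=0$. Hence every summand is constant, and $X_\lambda+tY_\lambda$ is conjugate to $X_\lambda$. Thus $Y_\lambda$ is tangent to the conjugacy class, that is, $Y_\lambda=[Z,X_\lambda]$ for some $Z$. It follows that
\begin{equation}\label{eq:trace}
\tr(Y_\lambda T)=0\quad\text{for all $T$ commuting with $X_\lambda$.}
\end{equation}

Let $n_i=w_{\lambda,i}-w_{\lambda,i+1}$ be the number of blocks of size $i$ of $X_\lambda$. The centraliser of $X_\lambda$ contains $\prod_i\mathfrak{gl}_{n_i}$, on which the trace form is non-degenerate. So \eqref{eq:trace} imposes at least $\sum_in_i^2$ independent conditions on the element $Y_\lambda$ of this centraliser. Summing over $\lambda$, and adding $\nu$ parameters for the eigenvalues of $Y$, gives the required bound.
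\end{proof}

\subsection{Extensions of a fixed module}
For an $R$-module $A$ of length $a$, let $\fl(A)$ be the dimension of the variety of its composition series. This variety lies in the variety of complete flags stable under $X=x|_A$, which has dimension $\sum_{\lambda,i}\binom{w_{\lambda,i}}2$ by \cite{Spa}. Therefore
\begin{equation}\label{eq:springer}
\fl(A)\leqslant\tfrac12\left(\|\bw(X)\|^2-a\right).
\end{equation}
For $A\in\mathscr C_a$, let $\mathscr E_b(A)\subset\mathscr C_{a+b}$ be the locus of pairs which preserve $\BC^a\subset\BC^{a+b}$ and restrict to $A$ on it. The induction in the next proof is in the spirit of the one used by Ellingsrud and Lehn for punctual Quot schemes \cite{EL}.

\begin{lemma}\label{lem:ext}
For all $A\in\mathscr C_a$ and $b\geqslant0$, we have $\dim\mathscr E_b(A)\leqslant b(a+b)+b+\fl(A)$.
\end{lemma}
\begin{proof}
Write $A=(X_A,Y_A)$. The fibre of $\mathscr E_b(A)\to\mathscr C_b$ over $B=(X_B,Y_B)$ is the kernel of
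\[
\Hom_\BC(B,A)^2\to\Hom_\BC(B,A),\qquad(F,G)\mapsto X_AG+FY_B-Y_AF-GX_B.
\]
By the trace pairing, the cokernel of this map is dual to $\Hom_R(A,B)$. So the fibre has dimension $ab+\dim\Hom_R(A,B)$. Stratifying $\mathscr C_b$ by this number, we obtain
\[
\dim\mathscr E_b(A)=ab+\dim\mathscr H,\qquad\text{where }\mathscr H=\{(B,\varphi)\mid B\in\mathscr C_b,\ \varphi\in\Hom_R(A,B)\}.
\]

We prove $\dim\mathscr H\leqslant b^2+b+\fl(A)$ by induction on $b$, for all $A$ at once. The locus $\varphi=0$ has dimension $b^2+b$, which also settles the case $b=0$. Consider the locus where $\varphi$ has rank $i\geqslant1$, and fix $K=\ker\varphi$. A point $(B,\varphi)$ then consists of an injective linear map $A/K\to\BC^b$ and of a module structure on $\BC^b$ extending that of $A/K$. By induction, these data depend on at most
\[
ib+\dim\mathscr E_{b-i}(A/K)\leqslant b^2+b-i+\fl(A/K)
\]
parameters.

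It remains to let $K$ vary. Let $Q_f$ be the constructible set of submodules $K\subset A$ of colength $i$ with $\fl(A/K)=f$. For $K\in Q_f$, the composition series of $A$ passing through $K$ form a variety of dimension at least $f$. Hence $\dim Q_f+f\leqslant\fl(A)$, and the bound follows.
\end{proof}

\subsection{The dimension bound}

\begin{theorem}\label{thm:dim}
Let $V$ be a component of $\Hilb^{(d_1,d_2,d_3)}\BA^2$, and put $a=d_3-d_2$. Then
\[
\dim V\leqslant d_2+d_3+\tfrac32a+\tfrac12\|\bw(V)\|^2-\delta(V).
\]
\end{theorem}
\begin{proof}
Put $b=d_2-d_1$. Let $\widetilde V\to V$ be the bundle of linear isomorphisms $I^{(1)}/I^{(3)}\cong\BC^{a+b}$ which send $I^{(2)}/I^{(3)}$ to $\BC^a$. It is irreducible of dimension $\dim V+a^2+b(a+b)$. Multiplication by $x$ and $y$ defines a morphism $\widetilde V\to\mathscr C_{a+b}$. We claim that its fibres have dimension at most $d_1+d_3$.

Fix a point of $\widetilde V$, and let $q\colon I^{(1)}\to M=I^{(1)}/I^{(3)}$ be the projection. A tangent vector to the fibre is determined by a first order deformation $J\subset R[\varepsilon]$ of $I^{(1)}$, together with an $R[\varepsilon]$-linear lift $\widetilde q\colon J\to M[\varepsilon]$ of $q$. For $f\in I^{(1)}$, choose $f+\varepsilon f'\in J$ and write $\widetilde q(f+\varepsilon f')=q(f)+\varepsilon u$. The class
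\[
\psi(f)=f'-u\in R/I^{(3)}
\]
does not depend on the choice of $f'$. The map $\psi$ is $R$-linear, and it determines $J$ and $\widetilde q$. So the tangent space to the fibre embeds in $\Hom_R(I^{(1)},R/I^{(3)})$.

A free resolution $0\to R^n\to R^{n+1}\to I^{(1)}\to0$ shows that this space has dimension $d_3+\dim\Ext^1_R(I^{(1)},R/I^{(3)})$, and that
\[
\Ext^1_R(I^{(1)},R/I^{(3)})\cong\Ext^2_R(R/I^{(1)},R)\otimes_RR/I^{(3)}.
\]
The module $\Ext^2_R(R/I^{(1)},R)$ has length $d_1$ and is killed by $I^{(3)}$. This proves the claim.

Let $W\subset\mathscr C_a$ be the closure of the image of $\widetilde V$. The automorphisms $(x,y)\mapsto(x+ty,y)$ form a connected group, so they preserve $V$, and Lemma \ref{lem:pencil} applies to $W$. Together with Lemma \ref{lem:ext} and the claim, it gives, for general $A\in W$,
\[
\dim V+a^2+b(a+b)\leqslant\big(a^2+2a-\delta(V)\big)+\big(b(a+b)+b+\fl(A)\big)+(d_1+d_3).
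\]
We conclude by \eqref{eq:springer}.
\end{proof}

\section{Elementary components of 3-nested Hilbert schemes}\label{sec:elementary}
In this section we prove Theorem \ref{thm:B}.

\subsection{A class of monomial nestings}
We first show that a prescribed Jordan type is approximately the type of some component.

\begin{prop}\label{prop:approx}
Let $X$ be a nilpotent $k\times k$ matrix, with $k\geqslant4$, whose Jordan blocks have odd sizes at most $2L+1$. There is a component $V$ of a 3-nested Hilbert scheme, with $d_3-d_2=k$ and $d_3=\binom{k+1}2+(L+1)k$, such that
\[
\tfrac12\|\bw(X)-\bw(V)\|^2+\delta(V)\leqslant\delta(X)+Lk+6k^{3/2}.
\]
\end{prop}
\begin{proof}
Let $2e_1+1\geqslant\cdots\geqslant2e_n+1$ be the sizes of the blocks. Put $\bw=\bw(X)$ and $z=k+L$.

\smallskip\noindent\emph{Step 1: the nesting.}
Let $(s_0,\ldots,s_{k-1})$ be the concatenation of the runs
\[
(z-e_i,\ z-e_i+1,\ \ldots,\ z+e_i),\qquad i=1,\ldots,n.
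\]
Define $(s'_0,\ldots,s'_{k-1})$ by replacing the first entry of the $i$-th run with $z+e_i+1$, for every $i$. For $j\geqslant k$, put $s_j=s'_j=j$. Then $s'_j\geqslant s_j\geqslant\max\{j,k\}$ for all $j$. Moreover $s_{j+1}\leqslant s_j+1$ and $s'_{j+1}\leqslant s'_j+1$, where the second inequality holds between consecutive runs because $e_{i+1}\leqslant e_i$. Hence the vector spaces
\[
I^{(2)}=\langle x^uy^j\mid u+j\geqslant s_j\rangle,\qquad I^{(3)}=\langle x^uy^j\mid u+j\geqslant s'_j\rangle
\]
are ideals, and $I^{(3)}\subset I^{(2)}\subset\Fm^k$.

Put $\ell=\lfloor\sqrt k\rfloor-1$ and $I^{(1)}=(x^\ell,y^\ell)^\ell$. The Hilbert series of $R/I^{(1)}$ is
\begin{equation}\label{eq:series}
\frac{1-(\ell+1)t^{\ell^2}+\ell t^{\ell^2+\ell}}{(1-t)^2}.
\end{equation}
So $d_1=\frac12(\ell^4+\ell^3)$ and $I^{(1)}\supset\Fm^{\ell^2+\ell-1}\supset\Fm^k$. Thus $\underline I$ is a nesting.

\smallskip\noindent\emph{Step 2: the Hilbert functions.}
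The $i$-th run contributes to $I^{(2)}/I^{(3)}$ a single Jordan block for $x$, with one monomial in each of the degrees $z-e_i,\ldots,z+e_i$. So $x$ acts on $I^{(2)}/I^{(3)}$ with the Jordan type of $X$, and the Hilbert function of this module is
\[
m(s)=\#\{i\mid e_i\geqslant|s-z|\}=\#\{j<k\mid s_j=s\}.
\]
The values of $m$ are the parts of $\bw$. We have
\[
\sum_sm(s)=k,\qquad\sum_sm(s)^2=\|\bw\|^2,\qquad\sum_s\big(m(s)-m(s-1)\big)^2=2\delta(X).
\]
Furthermore $\bh^{(3)}=\bh^{(2)}+m$, and
\[
\bh^{(2)}(s)=s+1\quad\text{for }0\leqslant s\leqslant k-1,\qquad\bh^{(2)}(s)=\sum_{t>s}m(t)\quad\text{for }s\geqslant k-1.
\]
Since $m$ is symmetric about $k+L$, we get $d_2=\binom{k+1}2+Lk$ and $d_3=d_2+k$.

\smallskip\noindent\emph{Step 3: the local dimension.}
We compute the terms of Lemma \ref{lem:lower}(ii). By \eqref{eq:series}, the first difference of $\bh^{(1)}$ takes the value $1$ exactly $\ell^2$ times and the value $-\ell$ exactly $\ell$ times, and vanishes otherwise. In $T_2$ we separate the degrees $s<k$ from the degrees $s\geqslant k$. We find
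\begin{align*}
T_1&=-\tfrac12\sum_s\left(\bh^{(1)}(s)-\bh^{(1)}(s-1)\right)^2=-\tfrac12(\ell^2+\ell^3),\\
T_2&=d_1-\binom{k+1}2+\sum_{s<t}m(s)m(t)=d_1-\tfrac12k-\tfrac12\|\bw\|^2,\\
T_3&=\sum_sm(s-1)m(s)=\|\bw\|^2-\delta(X).
\end{align*}
So $[\underline I]$ lies on a component $V$ with
\[
\dim V\geqslant d_1+d_3-\tfrac12k+\tfrac12\|\bw\|^2-\delta(X)-\tfrac12(\ell^2+\ell^3).
\]
Comparing with Theorem \ref{thm:dim}, we obtain
\begin{align*}
\tfrac12\left(\|\bw\|^2-\|\bw(V)\|^2\right)+\delta(V)&\leqslant\delta(X)+(d_2-d_1)+2k+\tfrac12(\ell^2+\ell^3)\\
&=\delta(X)+Lk+\tfrac12(k^2-\ell^4)+\tfrac12(5k+\ell^2).
\end{align*}
As $\sqrt k-2\leqslant\ell\leqslant\sqrt k$, the last two terms add up to at most $4k^{3/2}+3k\leqslant6k^{3/2}$. Finally, $[\underline I]$ is a limit of general points of $V$, so Lemma \ref{lem:semicont} applies to $\bw$ and $\bw(V)$.
\end{proof}

\subsection{Many elementary components}

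\begin{theorem}\label{thm:elementary}
There is a constant $c>0$ such that, for every sufficiently large $d$, some $\Hilb^{(d_1,d_2,d_3)}\BA^2$ with $0<d_1<d_2<d_3\leqslant d$ has at least $\exp(cd^{1/12})$ elementary components.
\end{theorem}
\begin{proof}
Fix a positive integer $p$, and put $u=12p$ and $\rho=(300u^2)^2$. For $\sigma=(\sigma_0,\ldots,\sigma_{p-1})\in\{0,1\}^p$, consider the set of $2u$ integers
\[
S_\sigma=\BZ\cap\left([2u,3u)\cup\bigcup_{i=0}^{p-1}\big[24i+12\sigma_i,\ 24i+12\sigma_i+12\big)\right).
\]
Let $X_\sigma$ be a nilpotent matrix with $\rho$ blocks of size $2e+1$ for each $e\in S_\sigma$, and put $\bw^\sigma=\bw(X_\sigma)$. Its size $k$ is at most $12u^2\rho$, and $\delta(X_\sigma)=2u\rho^2$. For $L=3u$ we have
\[
Lk+6k^{3/2}\leqslant36u^3\rho+250u^3\rho^{3/2}\leqslant u\rho^2.
\]
So Proposition \ref{prop:approx} provides a component $V_\sigma$, with $d_3=O(p^{12})$, such that
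\begin{equation}\label{eq:key}
\tfrac12\|\bw^\sigma-\bw(V_\sigma)\|^2+\delta(V_\sigma)\leqslant3u\rho^2.
\end{equation}
Let $\tau$ be the operation on sequences which replaces each entry $w$ by $\max\{w-u\rho,0\}$. It does not increase distances.

\smallskip\noindent\emph{Step 1: the sequences $\tau\bw(V_\sigma)$ take at least $\exp(p/8)$ values.}
We have $w^\sigma_1=2u\rho$ and
\[
w^\sigma_{2e}=w^\sigma_{2e+1}=\rho\cdot\#\{e'\in S_\sigma\mid e'\geqslant e\}\qquad\text{for }e\geqslant1.
\]
These entries are at least $u\rho$ for $e\leqslant2u$, and independent of $\sigma$ for $e\geqslant2u$. Hence $\tau\bw^\sigma-\tau\bw^{\sigma'}=\bw^\sigma-\bw^{\sigma'}$. If $\sigma_i\neq\sigma'_i$ and $1\leqslant t\leqslant12$, the two entries with $e=24i+t$ both change by $t\rho$. So, if $\sigma$ and $\sigma'$ differ in $n$ places,
\[
\|\tau\bw^\sigma-\tau\bw^{\sigma'}\|^2\geqslant2n\rho^2\sum_{t=1}^{12}t^2=1300\,n\rho^2.
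\]
If $\tau\bw(V_\sigma)=\tau\bw(V_{\sigma'})$, then \eqref{eq:key} and the triangle inequality bound the left hand side by $24u\rho^2=288p\rho^2$. This forces $n\leqslant p/4$. By Hoeffding's inequality, at most $2^p\exp(-p/8)$ elements of $\{0,1\}^p$ differ from a given one in at most $p/4$ places. The assertion follows.

\smallskip\noindent\emph{Step 2: $\tau\bw(V_\sigma)$ is determined by at most 16 factors of $V_\sigma$.}
The factors can be translated independently, so the points in the support of a general nesting of $V_\sigma$ have distinct $x$-coordinates. Therefore the parts of $\bw(V_\sigma)$ are those of the $\bw(F)$ taken together, where $F$ runs through the factors, and $\delta(V_\sigma)=\sum_F\delta(F)$.

Call $F$ \emph{tall} if the first part of $\bw(F)$ exceeds $u\rho$. Only the tall factors contribute to $\tau\bw(V_\sigma)$. Let them be $F_1,\ldots,F_t$, and let $n_q$ be the number of parts of $\bw(F_q)$ exceeding $u\rho/2$. Then $\sum_qn_q\leqslant2k/(u\rho)\leqslant24u$. The first $n_q$ consecutive differences of $\bw(F_q)$ add up to at least $u\rho/2$. Applying the Cauchy--Schwarz inequality twice, we get
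\[
3u\rho^2\geqslant\delta(V_\sigma)\geqslant\sum_{q=1}^t\frac{(u\rho)^2}{4n_q}\geqslant\frac{(u\rho)^2}{4}\cdot\frac{t^2}{24u}.
\]
So $t^2\leqslant288$, that is, $t\leqslant16$.

\smallskip
Let $E$ be the number of elementary components occurring as a tall factor of some $V_\sigma$. The two steps give $(E+1)^{16}\geqslant\exp(p/8)$. These components are non-trivial and satisfy $d_3\leqslant Cp^{12}$ for an absolute constant $C$. Given $d$, we take $p=\lfloor(d/C)^{1/12}\rfloor$. There are at most $d^3$ possible length vectors, so one of them carries at least $(\exp(p/128)-1)/d^3$ elementary components.
\end{proof}

\section{The number of irreducible components}\label{sec:count}
In this section we prove Theorem \ref{thm:A}. We fix $r\geqslant3$ and denote by $g$ the third largest gap of $\ud\in\BZ^r$, the gaps being counted with multiplicity.

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
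There is an absolute constant $c>0$ such that $\log N(\ud)\geqslant cg/(\log g)^{11}$ whenever $g$ is sufficiently large.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:elementary}, there are $g^2$ distinct non-trivial elementary components of 3-nested Hilbert schemes with $d_3\leqslant D$, where $D=O((\log g)^{12})$. By repeating ideals, we regard them as elementary components of $r$-nested Hilbert schemes, with their non-zero gaps in the positions of the three largest gaps of $\ud$.

Choose any $n=\lfloor g/D\rfloor$ of them. In each of the three positions their gaps add up to at most $g$, so we can add trivial components until the total length vector is $\ud$. By Lemma \ref{lem:factors}, different choices give different components. Hence
\[
N(\ud)\geqslant\binom{g^2}{n}\geqslant\left(\frac{g^2}n\right)^n\geqslant g^n.\qedhere
\]
\end{proof}

\subsection{The upper bounds}

\begin{prop}\label{prop:bezout}
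If $d\geqslant\max\{d_r,1\}$, then $N(\ud)\leqslant2^{rd}(d^2+d)^{2rd}$.
\end{prop}
\begin{proof}
Give $x$ weight $1$ and $y$ weight $d+1$. For $n\leqslant d$, the fixed points of the resulting $\mathbb G_m$-action on $\Hilb^n\BA^2$ are the monomial ideals, and there are at most $2^d$ of them. Their Bia\l ynicki-Birula cells cover $\Hilb^n\BA^2$. Each cell is an affine space of dimension at most $2d$, with coordinates that are homogeneous of positive weight \cite{BB,ES}.

For $I$ in the cell of $J$, the monomials outside $J$ form a basis of $R/I$. Write $\mathrm{NF}_I$ for the normal form in this basis. The coefficient of a monomial $v'$ in the normal form of a monomial $v$ is a regular function on the cell, homogeneous of weight $\mathrm{wt}(v)-\mathrm{wt}(v')$. The ideal $I$ is generated by the elements $v-\mathrm{NF}_I(v)$ with $\deg v\leqslant d$.

On a product of $r$ cells, the nesting conditions are therefore the vanishing of the coefficients of
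\[
\mathrm{NF}_{I^{(i)}}\big(v-\mathrm{NF}_{I^{(i+1)}}(v)\big),\qquad\deg v\leqslant d,\quad1\leqslant i<r.
\]
These have weight at most $d^2+d$, and so they have degree at most $d^2+d$ in the coordinates. By the B\'ezout inequality \cite{Hei}, a subset of $\BA^m$ defined by equations of degree at most $D$ has at most $D^m$ irreducible components. We conclude by summing over the products of cells.
\end{proof}

To get a bound depending only on $g$, we show that an elementary component cannot have two gaps much larger than all the others. For an ideal $I$ containing a power of $\Fm$, put $\mu(I)=\dim I/\Fm I$. By the Hilbert--Burch theorem, the socle of $R/I$ has dimension $\mu(I)-1$. The following estimate is known, see \cite{BCJ}, and we include a short proof.

\begin{lemma}\label{lem:generators}
The ideals $I$ of colength $d$ which contain a power of $\Fm$ and have $\mu(I)=\mu$ form a set of dimension at most $d-\binom\mu2$.
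\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being clear. For $d>0$, the ideal $I'=(I:\Fm)$ has colength $d-\mu+1<d$, and $I$ is given by a subspace of codimension $\mu-1$ in $I'/\Fm I'$. The locus where $\mu(I')=\mu-1+t$ has dimension at most
\[
d-(\mu-1)-\binom{\mu-1+t}2+(\mu-1)t=d-\binom\mu2-\binom t2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:size}
Let $V\subset\Hilb^{\ud}\BA^2$ be a non-trivial elementary component. Fix $i<j$, and let $\gamma$ be the sum of the gaps other than $g_i$ and $g_j$. Then $d_r\leqslant C\gamma^6$, for an absolute constant $C$.
\end{prop}
\begin{proof}
Since $V$ is non-trivial, $\gamma\geqslant1$. Let $[\underline I]$ be a general point of $V$, translated so that it is supported at the origin. Put $m=\max\{\mu(I^{(i)}),\mu(I^{(j)})\}$.

\smallskip\noindent\emph{Step 1: $m=O(\gamma)$ and $g_j=O(\gamma^2)$.}
Starting from $R$, $I^{(i)}$ and $I^{(j)}$, all the other ideals of the nesting are reached by a total of $\gamma$ steps $J\supset J'$ of colength one. Each step is the choice of a hyperplane in $J/\Fm J$. It increases the dimension of the socle of the quotient by at most one, so $\mu(J')\leqslant\mu(J)+1$. Lemmas \ref{lem:lower}(i) and \ref{lem:generators} then give
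\[
2d_r\leqslant\dim V\leqslant2+d_i+d_j-\binom m2+\gamma(m+\gamma).
\]
As $2d_r-d_i-d_j\geqslant g_j$, we get $g_j+\binom m2\leqslant2+\gamma(m+\gamma)$, which proves the assertion.

\smallskip\noindent\emph{Step 2: $d_i\leqslant(mK)^2$, where $K=\gamma+g_j$.}
We may assume $d_i>0$. Note that $K=d_{i-1}+(d_r-d_i)$, so $\Fm^K$ is contained in $I^{(i-1)}$ and kills $I^{(i)}/I^{(r)}$. Let $\mathscr O$ be the ring of convergent power series at the origin, and let $\mu=\mu(I^{(i)})$. Take a Hilbert--Burch resolution
\[
0\to\mathscr O^{\mu-1}\xrightarrow{\ M_0\ }\mathscr O^\mu\to I^{(i)}\mathscr O\to0,
\]
whose second map is given by the signed maximal minors of $M_0$. Let $M_1$ be obtained from $M_0$ by deleting all terms of degree at least $K$, and then adding $x^K$ along the diagonal and $y^K$ along the subdiagonal. Put $M_t=(1-t)M_0+tM_1$, and let $I_t$ be the ideal of maximal minors of $M_t$.

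Two maximal minors of $M_1$ have top degree forms $x^{(\mu-1)K}$ and $y^{(\mu-1)K}$. So $I_1$ has colength at most $D=(mK)^2$ at the origin. By Nakayama's lemma, the inequality $\dim\mathscr O/I_t\leqslant D$ is equivalent to $\dim\mathscr O/(I_t+\Fm^{D+1}\mathscr O)\leqslant D$, which is a Zariski open condition on $t$. Hence it holds for all but finitely many $t$.

For small $t$, the Hilbert--Burch complex of $M_t$ remains exact on a small ball about the origin, and there the ideals $I_t$ define a flat family of subschemes of length $d_i$. Since $M_t\equiv M_0$ modulo $\Fm^K$, we have $I_t\subset I^{(i-1)}$, and the surjection $\mathscr O^\mu\to I^{(i)}/I^{(r)}$ factors through $\operatorname{coker}M_t=I_t$. We keep $I^{(l)}$ fixed for $l<i$, and replace it by the kernel of $I_t\to I^{(i)}/I^{(l)}$ for $l\geqslant i$. This gives a deformation of $\underline I$.

The point $[\underline I]$ lies only on $V$, so the deformed nestings are fat. Their support contains the origin, because $d_{i-1}>0$ or $d_r>d_i$. Thus $I_t$ has colength $d_i$ at the origin for all small $t$, and $d_i\leqslant D$.

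\smallskip
Altogether, $d_r\leqslant(mK)^2+K=O(\gamma^6)$.
\end{proof}

\begin{theorem}\label{thm:upper}
There is a constant $C$, depending only on $r$, such that for all $\ud\in\BZ^r$ with $d_r\geqslant2$,
\[
\log N(\ud)\leqslant C\min\{d_r\log d_r,\ G^6\log G\},\qquad\text{where }G=\max\{g,2\}.
\]
\end{theorem}
\begin{proof}
The first bound is Proposition \ref{prop:bezout}. For the second, let $i<j$ be the positions of the two largest gaps of $\ud$. The other gaps add up to at most $rG$. A component of $\Hilb^{\ud}\BA^2$ is determined by its non-trivial factors. By Proposition \ref{prop:size}, their total length is at most $D=C'(rG)^6$ for an absolute constant $C'$. So Lemma \ref{lem:factors} gives $N(\ud)\leqslant\sum N(\ud')$, where $\ud'$ runs through the at most $(D+1)^r$ vectors with $d'_r\leqslant D$. We conclude by Proposition \ref{prop:bezout} again.
\end{proof}

\subsection{Generically non-reduced components}
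Prepending a point to a nesting in order to produce non-reduced components is an idea of \cite{UPDATES}, also used in \cite{2step}. It applies to all the components counted above.

\begin{corollary}\label{cor:nonred}
Let $\ud\in\BZ^3$ with $d_1\geqslant1$. Then $\Hilb^{1,\ud}\BA^2$ has at least $N(\ud)-1$ generically non-reduced components.
\end{corollary}
\begin{proof}
Let $V\subset\Hilb^{\ud}\BA^2$ be a component other than the smoothable one. It has a non-trivial factor, with length vector $0<d'_1<d'_2<d'_3$. Lemmas \ref{lem:lower}(i) and \ref{lem:generators} give $2d'_3\leqslant2+\sum_i(d'_i-1)$, so $d'_1\geqslant2$. Hence $Z^{(1)}$ is non-reduced at a general point of $V$.

The scheme $\Hilb^{1,\ud}\BA^2$ is the universal family of $Z^{(1)}$, which is finite and flat over $\Hilb^{\ud}\BA^2$. So its points over the generic point of $V$ are generic points of components. If it were reduced at all of them, the generic fibre over $V$ would be reduced. In characteristic zero the general fibre would then be reduced as well, a contradiction. Thus some generically non-reduced component maps onto $V$.
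\end{proof}

\subsection{Further developments}
Our arguments leave the following questions open.
\begin{itemize}
\item[(Q1)] Is $\log N(d,2d,3d)$ bounded above and below by constant multiples of $d$?
\item[(Q2)] Does $\log N(\ud)=g^{1+o(1)}$ still hold when the two largest gaps are much larger than $g$? In that range Theorem \ref{thm:A} only places the exponent between $1$ and $6$.
\item[(Q3)] Proposition \ref{prop:approx} determines the Weyr partition of a component only approximately. Which partitions occur exactly, and can the corresponding components be described?
\end{itemize}

\end{document}
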